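\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Mon}{\mathsf{Mon}}
\DeclareMathOperator{\addfilt}{\overline{\mathsf{filt}}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\AddFilt}{\overline{\mathsf{Filt}}}
\newcommand{\Gp}{\mbox{\sf -Gproj}}
\newcommand{\GP}{\mbox{\sf -GProj}}
\newcommand{\md}{\mbox{\sf -mod}}
\newcommand{\op}{^{\rm op}}
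\newcommand{\m}{\Lambda}

\title{Monomorphism and filtration descriptions of Gorenstein projective bimodules beyond Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite dimensional algebras. We determine all pairs $(A,B)$ for which every Gorenstein projective $A\otimes B$-module is a summand of a module filtered by tensor products of Gorenstein projective modules. Over a perfect field, this happens exactly when one algebra has finite global dimension or both have finite left self-injective dimension. For finitely generated modules over a perfect field, the filtration description holds for all $A$ if and only if $B$ has finite global dimension, and for all Gorenstein $A$ if and only if $B$ is Gorenstein. We also extend the description by monomorphism categories, due to Hu, Luo, Xiong and Zhou, to all pairs of algebras without a common defect. For finitely generated modules, neither description can be characterized by finitely many conditions on $A$ and $B$ separately.
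\end{abstract}

\section{Introduction}

Gorenstein projective modules go back to Auslander and Bridger \cite{AB}, and in the infinitely generated case to Enochs and Jenda \cite{EJ}. By the work of Buchweitz \cite{Bu}, their stable category embeds in the singularity category. It is therefore useful to know how they behave under standard constructions of algebras.

We consider the tensor product $\m=A\otimes B$ of two finite dimensional algebras over a field $k$. Luo and Zhang \cite{LZ} treated the case where $B$ is a path algebra, and Shen \cite{Sh} the case where $B$ is Gorenstein. Hu, Luo, Xiong and Zhou \cite{HLXZ} asked when the following two equalities hold:
\begin{align}
\m\Gp&=\Mon(B,A\Gp),\tag{M}\\
\m\Gp&=\addfilt(A\Gp\otimes B\Gp).\tag{F}
\end{align}
Here $\Gamma\Gp$ is the category of finitely generated Gorenstein projective $\Gamma$-modules. The right hand sides are recalled in Section 2. The same authors studied the version of (F) for arbitrary modules and transfinite filtrations:
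\begin{equation}
\m\GP=\AddFilt(A\GP\otimes B\GP).\tag{F$_\infty$}
\end{equation}

\medskip
-{\bf via monomorphism category}. An algebra is CM-free if its finitely generated Gorenstein projective modules are projective. Theorem A of \cite{HLXZ} states that, if $A$ or $B$ is Gorenstein, then (M) holds precisely when $B$ is CM-free. Kvamme \cite{Kv} extended Shen's description under weaker hypotheses, each again imposed on a single factor. Some hypothesis is needed: his Example 3.27, built from a four-dimensional CM-free algebra and its opposite, already yields a counterexample to the conjecture of \cite{HLXZ} that tensor products of CM-free algebras are CM-free.

Our hypothesis concerns the pair. The {\em defects} of an algebra are the dimension sequences that measure how its acyclic complexes of finitely generated projective modules fail to be totally acyclic. Two algebras are {\em independent} if no defect of one matches a defect of the other; see Definition \ref{def-defect}. A Gorenstein algebra has no defects, so it is independent of every algebra.

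\medskip
{\bf\noindent Theorem A} (Theorem \ref{thm-mon}) {\it If $A$ and $B$ are independent, then {\rm (M)} holds if and only if $B$ is CM-free.}

\medskip
The next result exhibits pairs covered by Theorem A although, for each factor, (M) fails with some other CM-free partner.

\medskip
{\bf\noindent Theorem B} (Theorem \ref{thm-family}, Corollary \ref{cor-nocrit}) {\it Over every field there are CM-free algebras $A_n$, $n\ge2$, of dimension $n+4$, such that each of {\rm (M)} and {\rm (F)} holds for $(A_m,A_n\op)$ if and only if $m\ne n$. Hence neither equality can be characterized by finitely many conditions on $A$ and $B$ separately.}

\medskip
-{\bf via filtration category}. Under splitting field assumptions, Theorems B and C of \cite{HLXZ} give (F) when both algebras are Gorenstein and when $B$ is triangular. We find the exact hypotheses on $B$ in both situations. Put $B^e=B\otimes B\op$.

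\medskip
{\bf\noindent Theorem C} (Theorem \ref{thm-filt}) {\it Let $B$ be a finite dimensional algebra.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$] {\rm (F)} holds for every $A$ if and only if $\pd_{B^e}B<\infty$.
\item[$(2)$] If $B/\rad B$ is separable, then {\rm (F)} holds for every Gorenstein $A$ if and only if $B$ is Gorenstein.
\end{itemize}}

Over a perfect field the condition in (1) says that $\gldim B<\infty$.

For arbitrary modules, (F$_\infty$) is proved in \cite[Theorem 5.7]{HLXZ} for two Gorenstein algebras, one of them split over $k$. Here the obstruction of Theorem B disappears, and we classify all pairs over all fields.

\medskip
{\bf\noindent Theorem D} (Theorem \ref{thm-big}) {\it The equality {\rm (F$_\infty$)} holds if and only if both of the following conditions hold.
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm (i)}] The module $(A/\rad A)\otimes(B/\rad B)$ generates $D^b(\m\md)$ as a thick subcategory.
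\item[{\rm (ii)}] $\gldim A<\infty$, or $\gldim B<\infty$, or both $\id({}_AA)$ and $\id({}_BB)$ are finite.
\end{itemize}}

Condition (i) is automatic if $k$ is perfect, or is a splitting field for $A$ or $B$. Condition (ii) involves the self-injective dimensions on the left only. For finitely generated modules we do not classify the individual pairs satisfying (M) or (F); Theorem B shows that no classification of the shape of Theorem D exists.

The proof of Theorem D rests on the theory of acyclic complexes of Krause \cite{Kr}, Iyengar and Krause \cite{IK}, and J\o rgensen \cite{Jo}. As in \cite{HLXZ}, it also uses the small object argument. The device of taking acyclicity from one tensor factor and dual acyclicity from the other appears in the work of Kimura, Mifune, Otake and Takahashi \cite{KMOT}. The algebras $A_n$ are variants of Kvamme's algebra.

Section 2 collects preliminaries. Theorems A and B are proved in Section 3, and Theorems C and D in Section 4. Numbered references to \cite{HLXZ} and \cite{Kv} follow the arXiv versions.

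\section{Preliminaries}

\subsection{Convention}

Algebras are nonzero and finite dimensional over $k$. We write $\otimes=\otimes_k$, $\D=\Hom_k(-,k)$, $\m=A\otimes B$, and $\bar\Gamma=\Gamma/\rad\Gamma$ for an algebra $\Gamma$. Modules are left modules unless stated otherwise. Thick closures are taken in the bounded derived category of finitely generated modules.

A {\em projective complex} is a possibly unbounded complex $P$ of projective modules. It is {\em finite} if every term is finitely generated. Its cycles are denoted by $Z^i(P)$, and we put $\nu P=\nu_\Gamma P=\D\Gamma\otimes_\Gamma P$. It is {\em totally acyclic} if $P$ and $\Hom_\Gamma(P,L)$ are acyclic for all projective $L$. The cycles of totally acyclic complexes form $\Gamma\GP$, and those of finite ones form $\Gamma\Gp$. Both are Frobenius exact categories. Total Hom complexes are formed with products.

By \cite[Lemmas 2.2 and 3.2]{HLXZ}, the category $\Mon(B,A\Gp)$ consists of the finitely generated $\m$-modules $X$ such that ${}_BX$ is projective and $W\otimes_BX\in A\Gp$ for all finitely generated right $B$-modules $W$. It is contained in $\m\Gp$ by \cite[Proposition 4.3]{HLXZ}.

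For classes of modules $\mathscr X$ and $\mathscr Y$, put $\mathscr X\otimes\mathscr Y=\{X\otimes Y\mid X\in\mathscr X,\ Y\in\mathscr Y\}$. The class $\addfilt(\mathscr X)$ consists of the summands of modules having a finite filtration with factors in $\mathscr X$. The class $\Filt(\mathscr X)$ consists of the modules having a continuous well-ordered filtration with factors in $\mathscr X$, and $\AddFilt(\mathscr X)$ consists of their summands.

\subsection{Complexes of projective modules}

The two lemmas of this subsection are essentially contained in \cite{Kr,IK,Jo}.

\begin{lem}\label{lem-basic}
Let $\Gamma$ be an algebra, and let $P$ denote a projective complex over $\Gamma$.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$] $P$ is totally acyclic if and only if $P$ and $\nu P$ are acyclic.
\item[$(2)$] $P$ is contractible if and only if $\bar\Gamma\otimes_\Gamma P$ is acyclic.
\item[$(3)$] Let $U,V$ be finitely generated right modules. Then $V\in\thick(U)$ if and only if, for every $P$, acyclicity of $U\otimes_\Gamma P$ implies that of $V\otimes_\Gamma P$.
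\item[$(4)$] Every acyclic $P$ is totally acyclic if and only if $\id({}_\Gamma\Gamma)<\infty$. Every acyclic $P$ is contractible if and only if $\gldim\Gamma<\infty$. If $\Gamma$ is Gorenstein, then $P$ is acyclic if and only if $\nu P$ is.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $\Hom_\Gamma(P,\Gamma)\cong\D(\nu P)$, and every projective module is a summand of a product of copies of $\Gamma$.

(2) Suppose $\bar\Gamma\otimes_\Gamma P$ is acyclic. Induction on length shows that $V\otimes_\Gamma P$ is acyclic for all finitely generated $V$. So $P$ is acyclic and its cycles are flat, hence projective. The converse is clear.

(3) The functor $\nu$ is an equivalence from the homotopy category $K$ of projective complexes to that of complexes of injective modules. Moreover $U\otimes_\Gamma P\cong\Hom_\Gamma(\D U,\nu P)$. By \cite[Lemma 2.1, Proposition 2.3]{Kr}, the category $K$ is therefore compactly generated, and its compact objects form a category dual to $D^b(\Gamma\op\md)$. Under this duality $U$ corresponds to the object representing $H^0(U\otimes_\Gamma-)$. By \cite{N1}, a compact object $c'$ lies in the thick closure of a compact object $c$ exactly when each object right orthogonal to all shifts of $c$ is right orthogonal to all shifts of $c'$.

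(4) Apply (3) with $U$ and $V$ among $\Gamma$, $\D\Gamma$ and $\bar\Gamma$. Note that the right module $\D\Gamma$ has projective dimension $\id({}_\Gamma\Gamma)$.
\end{proof}

\begin{lem}\label{lem-test}
Let $\Gamma$ be an algebra.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$] There is a set $\mathscr G_\Gamma\subseteq\Gamma\GP$, containing $0$ and $\Gamma$, with the following properties.
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm (a)}] Each $G\in\mathscr G_\Gamma$ occurs in exact sequences $0\to G'\to L\to G\to0$ and $0\to G\to L'\to G''\to0$ with all terms in $\mathscr G_\Gamma$ and with $L,L'$ projective.
\item[{\rm (b)}] A totally acyclic complex $P$ is contractible if $\Hom_\Gamma(G,P)$ is acyclic for all $G\in\mathscr G_\Gamma$. When $\id({}_\Gamma\Gamma)<\infty$, this holds for every projective complex $P$.
\end{itemize}
\item[$(2)$] If $\id({}_\Gamma\Gamma)=\infty$, there is a non-contractible projective complex $P$ such that $\Hom_\Gamma(G,P)$ is acyclic for all $G\in\Gamma\GP$.
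\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be totally acyclic, and let $P$ be an acyclic projective complex. Then $\Hom_\Gamma(T^{<0},P)$ is acyclic. The complex $N=(0\to Z^0(T)\to T^0\to T^1\to\cdots)$ is bounded below, and each $\Hom_\Gamma(N,P^j)$ is acyclic. Constructing null-homotopies from left to right, we see that $\Hom_\Gamma(N,P)$ is acyclic. Hence restriction gives a quasi-isomorphism
\begin{equation}\label{eq-restrict}
\Hom_\Gamma(T,P)\longrightarrow\Hom_\Gamma(Z^0(T),P).
\end{equation}
By Lemma \ref{lem-basic}(1) and the proof of Lemma \ref{lem-basic}(3), the subcategory $K_{\rm tac}\subseteq K$ of totally acyclic complexes is the right orthogonal of the shifts of two compact objects. So it is closed under coproducts and compactly generated \cite{N1}. By Brown representability \cite{N2}, its inclusion has a right adjoint.

(1) Let $\mathscr G_\Gamma$ consist of $0$, $\Gamma$, and all terms and cycles of a set of generators of $K_{\rm tac}$. Then (a) is clear, and the first part of (b) follows from \eqref{eq-restrict}. For the second part, $P$ is acyclic because $\Gamma\in\mathscr G_\Gamma$, and so it is totally acyclic by Lemma \ref{lem-basic}(4).

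(2) Choose an acyclic projective complex $P_0$ that is not totally acyclic. Let $P$ be the cone of the counit $T_0\to P_0$ of the above adjunction. Then $P$ is acyclic, nonzero in $K$, and right orthogonal to $K_{\rm tac}$. Now apply \eqref{eq-restrict}.
\end{proof}

\subsection{Tensor products and one-point extensions}

Let $P$ be a projective complex over $\m$. For a right $B$-module $W$, the complex $W\otimes_BP$ is a projective complex over $A$, and the same holds with $A$ and $B$ interchanged. We have $\nu_\m P\cong\nu_A\nu_BP\cong\nu_B\nu_AP$.

For any $B$-module $H$, the complex $\Hom_B(H,P)$ is also a projective complex over $A$. For every $A$-module $G$ and every finitely generated right $A$-module $U$ we have
\begin{equation}\label{eq-hom}
\begin{aligned}
\Hom_\m(G\otimes H,P)&\cong\Hom_A(G,\Hom_B(H,P)),\\
U\otimes_A\Hom_B(H,P)&\cong\Hom_B(H,U\otimes_AP).
\end{aligned}
\end{equation}
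The first isomorphism is adjunction. The other assertions are checked on free modules $A\otimes L$, with $L$ free over $B$, using that $A$ and $U$ are finite dimensional.

\begin{lem}\label{lem-tensor}
Let $G\in A\GP$ and $H\in B\GP$. Then $G\otimes H\in\m\GP$. It has a syzygy and a cosyzygy, each of which is an extension of two modules $G_1\otimes H_1$. Here $G_1$ and $H_1$ are terms or cycles of prescribed complete resolutions of $G$ and $H$.
\end{lem}

\begin{proof}
Write $G=Z^0(T)$ and $H=Z^0(T')$ with $T,T'$ totally acyclic. As in \cite[Proposition 2.6]{HLXZ}, splice $T^{<0}\otimes T'^{<0}$ and $T^{\ge0}\otimes T'^{\ge0}$ along $G\otimes H$. By the K\"unneth formula the resulting complex is acyclic and remains so under $\nu_\m$. The kernel of $T^{-1}\otimes T'^{-1}\to G\otimes H$ has a filtration with factors $Z^{-1}(T)\otimes T'^{-1}$ and $G\otimes Z^{-1}(T')$. The cokernel of $G\otimes H\to T^0\otimes T'^0$ has one with factors $G\otimes Z^1(T')$ and $Z^1(T)\otimes T'^0$.
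\end{proof}

For an algebra $E$, consider the one-point extension
$$E^+=\begin{bmatrix}E&\bar E\\0&k\end{bmatrix}$$
with diagonal idempotents $e$ and $f$. We regard $E$-modules as $E^+$-modules through the surjection $E^+\to E$. Then $E=E^+e$ is a projective left $E^+$-module. The right module $S=fE^+$ is simple projective, and there is an exact sequence of right modules
\begin{equation}\label{eq-onepoint}
0\longrightarrow S\longrightarrow\D(E^+f)\longrightarrow\D\bar E\longrightarrow0.
\end{equation}

\begin{lem}\label{lem-free}
The algebra $E^+$ and its opposite are CM-free.
\end{lem}

\begin{proof}
Let $P$ be totally acyclic over $E^+$. Tensoring $P$ with the projective module $S$, or with the injective module $\D(E^+f)$, gives an acyclic complex. By \eqref{eq-onepoint}, the same is then true for every simple right module. So $P$ is contractible by Lemma \ref{lem-basic}(2). The functor $\Hom_{E^+}(-,E^+)$ transfers CM-freeness to the opposite algebra.
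\end{proof}

\section{Gorenstein projective bimodules via monomorphism categories}

\subsection{Independent algebras}

For a complex $Y$ of finite dimensional vector spaces, put $h(Y)=(\dim H^i(Y))_{i\in\mathbb Z}$.

\begin{defn}\label{def-defect}
Let $Q$ run through the finite projective complexes over $\Gamma$, and set
$$\Delta^+(\Gamma)=\{h(\nu Q)\mid Q\text{ acyclic}\}\setminus\{0\},\qquad
\Delta^-(\Gamma)=\{h(Q)\mid \nu Q\text{ acyclic}\}\setminus\{0\}.$$
The members of these sets are the {\em defects} of $\Gamma$. The algebras $A$ and $B$ are {\em independent} if
$$\Delta^+(A)\cap\Delta^-(B)=\emptyset=\Delta^-(A)\cap\Delta^+(B).$$
\end{defn}

Since $\Hom_\Gamma(Q,\Gamma)\cong\D(\nu Q)$, the reflection $i\mapsto-i$ identifies $\Delta^\pm(\Gamma\op)$ with $\Delta^\mp(\Gamma)$.

\begin{thm}\label{thm-mon}
Let $A$ and $B$ be independent. Then ${}_AX$ and ${}_BX$ are Gorenstein projective for every $X\in\m\Gp$. Moreover, {\rm (M)} holds if and only if $B$ is CM-free.
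\end{thm}

\begin{proof}
Write $X=Z^0(P)$ with $P$ finite and totally acyclic. Over $A$, the complex $P$ is a finite acyclic projective complex, so $h(\nu_AP)\in\Delta^+(A)\cup\{0\}$. Over $B$, the complex $\nu_AP$ is a finite projective complex, and $\nu_B\nu_AP$ is acyclic. So $h(\nu_AP)\in\Delta^-(B)\cup\{0\}$ as well. By independence, $\nu_AP$ is acyclic. By symmetry, so is $\nu_BP$. Thus $P$ is totally acyclic over $A$ and over $B$, which proves the first assertion. Also $\nu_AP$ is totally acyclic over $B$.

Suppose $B$ is CM-free. Then $P$ and $\nu_AP$ are contractible over $B$, and in particular ${}_BX$ is projective. For a finitely generated right $B$-module $W$, both $W\otimes_BP$ and $\nu_A(W\otimes_BP)\cong W\otimes_B\nu_AP$ are acyclic. Hence $W\otimes_BX=Z^0(W\otimes_BP)$ lies in $A\Gp$, and (M) holds. The converse is \cite[Lemma 4.4]{HLXZ}.
\end{proof}

\begin{rem}
Gorenstein algebras have no defects by Lemma \ref{lem-basic}(4), so Theorem \ref{thm-mon} contains \cite[Theorem A]{HLXZ}. By \cite[Theorem 1.3]{RZ}, neither does a local algebra with residue field $k$ whose radical $J$ satisfies $J^3=0$ and $\dim J^2\ne\dim J/J^2-1$. The formula $\nu_\m=\nu_A\nu_B$ shows that algebras without defects are closed under tensor products. For such algebras, compare Kvamme's criteria \cite{Kv}. In the next subsection both factors have defects.
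\end{rem}

\subsection{Dependence on the pair}

For $n\ge2$, let
$$C_n=k[x_1,\dots,x_n]/(x_ix_j,\ x_i^2-x_j^2\mid i\ne j),\qquad A_n=C_n^+.$$
The algebra $C_n$ is local and self-injective, with Hilbert function $(1,n,1)$. Call a sequence $(b_i)_{i\in\mathbb Z}$ of positive integers an {\em $n$-sequence} if $b_{i-1}+b_{i+1}=nb_i$ for all but finitely many $i$.

\begin{lem}\label{lem-seq}
Every defect of $A_n$ or of $A_n\op$ is an $n$-sequence.
\end{lem}

\begin{proof}
Put $C=C_n$, with radical $\mathfrak m$. We first recall the classical fact that $h(k\otimes_CT)$ is an $n$-sequence whenever $T$ is a finite, acyclic, non-contractible projective complex over $C$.

We may assume that $T$ is the minimal complete resolution of an indecomposable non-projective module. Let $b_i>0$ be the rank of $T^i$, and put $M_i=Z^{i+1}(T)$. Each $M_i$ is indecomposable and killed by $\mathfrak m^2$. If $M_i$ is not simple, then $\mathfrak mM_i=\soc M_i=\soc T^{i+1}$, so $\dim M_i=b_i+b_{i+1}$. Since $\dim M_{i-1}+\dim M_i=(n+2)b_i$, the recurrence holds at $i$ whenever $M_{i-1}$ and $M_i$ are not simple.

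It remains to see that at most one $M_j$ is simple. If $M_j$ is simple, then $M_{j-1}\cong\mathfrak m$ is not, and $b_{j-1}=n>b_j$. Suppose that $M_i$ is not simple and $b_i>b_{i+1}$. Then $\dim M_{i-1}>nb_i$, so $M_{i-1}$ is not simple, and $b_{i-1}=nb_i-b_{i+1}>b_i$. By induction, no $M_i$ with $i<j$ is simple.

Now put $A=A_n$. Let $Q$ be a finite projective complex over $A$, and put $T=C\otimes_AQ$. As right modules, $A=S\oplus eA$ and $\D A\cong C\oplus\D(Af)$. There are exact sequences
$$0\to S\to eA\to C\to0,\qquad 0\to S\to\D(Af)\to k\to0,$$
where $k$ is the simple $C$-module.

If $Q$ is acyclic, then $S\otimes_AQ$ and $T$ are acyclic, and $h(\nu Q)=h(k\otimes_CT)$. If $\nu Q$ is acyclic, then $T$ is acyclic and $h(Q)=2h(S\otimes_AQ)$, which is a shift of $2h(k\otimes_CT)$. This proves the lemma for $A_n$. The defects of $A_n\op$ are the reflections of those of $A_n$.
\end{proof}

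\begin{thm}\label{thm-family}
Let $m,n\ge2$. For the CM-free algebras $A=A_m$ and $B=A_n\op$, the following are equivalent:
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$] $m\ne n$;
\item[$(2)$] $A$ and $B$ are independent;
\item[$(3)$] {\rm (M)} holds;
\item[$(4)$] {\rm (F)} holds;
\item[$(5)$] $A\otimes B$ is CM-free.
\end{itemize}
\end{thm}

\begin{proof}
Both algebras are CM-free by Lemma \ref{lem-free}. So the right hand sides of (M) and (F) are the category of finitely generated projective $\m$-modules; for (M) this is \cite[Lemma 4.1]{HLXZ}. Thus (3), (4) and (5) are equivalent. An $m$-sequence is not an $n$-sequence when $m\ne n$, so Lemma \ref{lem-seq} gives $(1)\Rightarrow(2)$. Theorem \ref{thm-mon} gives $(2)\Rightarrow(3)$.

It remains to refute (5) when $m=n$. Put $C=C_n$, and let $T$ be a finite complete resolution of $C$ over the self-injective algebra $C^e$. All cycles of $T$ are projective over $C$ on either side. Hence $T$ is contractible as a complex of left $C$-modules, and also as a complex of right $C$-modules.

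The complex $P=Ae\otimes_CT\otimes_CeA$ is a finite projective complex over $A\otimes A\op$. For a right $A$-module $U$ and a left $A$-module $L$ we have
$$U\otimes_AP\otimes_AL\cong Ue\otimes_CT\otimes_CeL.$$
This complex is acyclic as soon as $Ue$ or $eL$ is projective over $C$. For $U=L=A$ we have $Ue=C$. For $U=L=\D A$ we have $eL=\D(Ae)\cong C$. So $P$ is totally acyclic by Lemma \ref{lem-basic}(1). For $U=L=k$, the cohomology includes $\Tor^C_1(k,k)\ne0$. So $P$ is not contractible.
\end{proof}

\begin{cor}\label{cor-nocrit}
There is no finite list of classes of algebras such that the validity of {\rm (M)} depends only on which of the classes contain $A$ and which contain $B$. The same is true for {\rm (F)}, and for the CM-freeness of $A\otimes B$.
\end{cor}

\begin{proof}
Given such a list, there are $m\ne n$ such that $A_m$ and $A_n$ belong to the same classes. Compare the pairs $(A_m,A_n\op)$ and $(A_n,A_n\op)$.
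\end{proof}

\section{Gorenstein projective bimodules via filtration categories}

\subsection{Finitely generated Gorenstein projective modules}

Write $\mathscr F=\addfilt(A\Gp\otimes B\Gp)$. By Lemma \ref{lem-tensor}, $\mathscr F\subseteq\m\Gp$.

\begin{lem}\label{lem-thick}
We have $\mathscr F=\m\Gp\cap\thick(A\Gp\otimes B\Gp)$.
\end{lem}

\begin{proof}
The class $\mathscr F$ contains $\m$ and is closed under extensions and summands. By Lemma \ref{lem-tensor} and the horseshoe lemma, it is closed under syzygies and cosyzygies in $\m\Gp$. It therefore defines a thick subcategory of the stable category.

The stable category is idempotent complete and embeds fully faithfully in the singularity category \cite{Bu,BJO}. So the essential image of $\mathscr F$ there is thick, and it contains the image of $\thick(A\Gp\otimes B\Gp)$. Hence a Gorenstein projective module in this thick closure is stably isomorphic to a member of $\mathscr F$, and so belongs to $\mathscr F$. The other inclusion is clear.
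\end{proof}

We shall use the fact that $B$ is Gorenstein if and only if $\thick(B\Gp)=D^b(B\md)$; see \cite{BJO}. The truncation argument in the next proof is adapted from Rouquier \cite{Ro}.

\begin{lem}\label{lem-diag}
Suppose that the bimodule $B$ is a summand of a bimodule $Z$ which has a finite filtration with factors $H\otimes U$, where $H\in B\Gp$ and $U$ is a finitely generated right $B$-module. Then $B$ is Gorenstein.
\end{lem}

\begin{proof}
Put $\mathscr T=\thick(B\Gp)$. Call $Y\in D^-(B\md)$ {\em approximable} if, for every $n$, there is a morphism $Y\to Y_n$ with $Y_n\in\mathscr T$ which is an isomorphism on $H^i$ for $i\ge-n$. The fibre of this morphism has cohomology in degrees at most $-n$. So any given morphism from $Y$ to a bounded complex factors through $Y_n$ for all large $n$.

Approximable objects are closed under extensions. Indeed, let $Y''[-1]\to Y'\to Y\to Y''$ be a triangle with $Y'$ and $Y''$ approximable, and fix $n$. The composite $Y''[-1]\to Y'\to Y'_n$ factors through $Y''_m[-1]$ for some $m>n$. Let $Y_n$ be the cone of $Y''_m[-1]\to Y'_n$, and complete to a morphism of triangles. By the five lemma, $Y\to Y_n$ has the required property.

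Now let $W\in B\md$. Each complex
$$(H\otimes U)\otimes_B^{\mathbb L}W\cong\bigoplus_{i\ge0}\big(H\otimes\Tor_i^B(U,W)\big)[i]$$
is approximable by its finite partial sums. Hence $Y=Z\otimes^{\mathbb L}_BW$ is approximable. The module $W$ is a retract of $Y$, and the retraction $Y\to W$ factors through some $Y_n$. So $W$ is a retract of $Y_n$ and lies in $\mathscr T$. Thus $\mathscr T=D^b(B\md)$.
\end{proof}

\begin{thm}\label{thm-filt}
Let $B$ be an algebra, and let $T(B)=B\ltimes\D B$ be its trivial extension.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$] The following are equivalent:
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm (a)}] $\pd_{B^e}B<\infty$;
\item[{\rm (b)}] {\rm (F)} holds for every $A$;
\item[{\rm (c)}] {\rm (F)} holds for $A=T(B)\op$ and for $A=(B\op)^+$.
\end{itemize}
\item[$(2)$] If {\rm (F)} holds for the self-injective algebra $A=T(B)\op$, then $B$ is Gorenstein. If $B$ is Gorenstein and $\bar B$ is separable, then {\rm (F)} holds for every Gorenstein algebra $A$.
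\end{itemize}
\end{thm}

\begin{proof}
(2) Let $A=T(B)\op$. View the bimodule $B$ as a $\m$-module through the projection $T(B)\to B$. It is projective over $B$, and all $A$-modules are Gorenstein projective. So it lies in $\Mon(B,A\Gp)\subseteq\m\Gp$. If (F) holds, it lies in $\mathscr F$. Restricting along the inclusion $B\subseteq T(B)$ gives the hypothesis of Lemma \ref{lem-diag}, so $B$ is Gorenstein.

Conversely, let $A$ and $B$ be Gorenstein with $\bar B$ separable. Then $\bar A\otimes\bar B=\bar\m$. Finite Gorenstein projective resolutions of $\bar A$ and $\bar B$ show that $\bar\m\in\thick(A\Gp\otimes B\Gp)$. This thick closure is therefore all of $D^b(\m\md)$, and Lemma \ref{lem-thick} gives (F).

(1) $(a)\Rightarrow(b)$. Here $\gldim B<\infty$. Let $X\in\m\Gp$. Then ${}_AX\in A\Gp$ by Theorem \ref{thm-mon}. A finite resolution of $B$ by finitely generated projective bimodules splits as a complex of right modules. Applying $-\otimes_BX$ to it gives a finite resolution of $X$ by summands of finite sums of copies of ${}_AX\otimes B$. So $X\in\mathscr F$ by Lemma \ref{lem-thick}.

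$(b)\Rightarrow(c)$ is trivial.

$(c)\Rightarrow(a)$. By (2), the algebra $B$ is Gorenstein, say of self-injective dimension $d$. Let $X$ be the $d$-th syzygy of $B$ over $B^e$. It is projective on both sides. For $V\in B\md$, the module $X\otimes_BV$ is a $d$-th syzygy of $V$, hence is Gorenstein projective.

Put $E=B\op$ and $A=E^+$. Regard $X$ as a $\m$-module through $A\to E$. Projective $E$-modules are projective over $A$, so ${}_AX$ is projective. For a finitely generated right $A$-module $U$, we have $U\otimes_AX\cong(U\otimes_AE)\otimes_EX\in B\Gp$. Hence $X\in\Mon(A,B\Gp)\subseteq\m\Gp$, and so $X\in\mathscr F$.

Choose an exact sequence $0\to X'\to L\to X\to0$ of $B^e$-modules with $L$ projective. Then ${}_BX'$ is projective, so
$$\Ext^1_\m(A\otimes H,X')\cong\Ext^1_B(H,X')=0\qquad\text{for all }H\in B\Gp.$$
Since $A$ is CM-free by Lemma \ref{lem-free}, it follows that $\Ext^1_\m(\mathscr F,X')=0$. The sequence therefore splits, and $\pd_{B^e}B\le d$.
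\end{proof}

\begin{rem}
For split triangular $B$, no direct summands are needed in (F), by \cite[Theorem C]{HLXZ}. They are needed in Theorem \ref{thm-filt}(1). Let $A=k[t]/(t^2)$, and let $B$ be its Auslander algebra, which satisfies (a). There is a primitive idempotent $\varepsilon\in B$ with $\varepsilon B\varepsilon\cong A$, so $B\varepsilon$ is a Gorenstein projective $\m$-module. It is indecomposable over $B$. A filtration with factors in $A\Gp\otimes B\Gp$ would thus have a single factor $k\otimes B\varepsilon$, on which $t$ acts as zero. But $t$ does not annihilate $B\varepsilon$.
\end{rem}

\subsection{Infinitely generated Gorenstein projective modules}

Put $\mathscr S=A\GP\otimes B\GP$ and $\mathscr S_0=\mathscr G_A\otimes\mathscr G_B$, with $\mathscr G_A$ and $\mathscr G_B$ as in Lemma \ref{lem-test}. Gorenstein projective modules are closed under summands \cite{Ho} and under transfinite extensions \cite{EIJ}. So Lemma \ref{lem-tensor} gives $\AddFilt(\mathscr S)\subseteq\m\GP$.

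We use two results from \cite{ET}. First, if $\Ext^1(\mathscr X,Y)=0$, then $\Ext^1(\AddFilt(\mathscr X),Y)=0$. Second, if $\mathscr X$ is a set, then every module $X$ occurs in an exact sequence $0\to X\to Y\to F\to0$ with $\Ext^1(\mathscr X,Y)=0$ and $F\in\Filt(\mathscr X)$.

Say that a complex $P$ is {\em orthogonal} to $\mathscr X$ if $\Hom_\m(X,P)$ is acyclic for all $X\in\mathscr X$.

\begin{lem}\label{lem-crit}
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$] If {\rm (F$_\infty$)} holds, then every totally acyclic complex orthogonal to $\mathscr S$ is contractible.
\item[$(2)$] If every totally acyclic complex orthogonal to $\mathscr S_0$ is contractible, then {\rm (F$_\infty$)} holds.
\end{itemize}
\end{lem}

\begin{proof}
For $P$ totally acyclic and $M\in\m\GP$ we have
\begin{equation}\label{eq-tate}
H^{i+1}\Hom_\m(M,P)\cong\Ext^1_\m(M,Z^i(P)).
\end{equation}

(1) Let $P$ be totally acyclic and orthogonal to $\mathscr S$. By \eqref{eq-tate}, $\Ext^1_\m(\AddFilt(\mathscr S),Z^i(P))=0$ for all $i$. By (F$_\infty$), we obtain $\Ext^1_\m(Z^{i+1}(P),Z^i(P))=0$ for all $i$. So $P$ is contractible.

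(2) Let $X\in\m\GP$. Choose an exact sequence $0\to X\to Y\to F\to0$ with $\Ext^1_\m(\mathscr S_0,Y)=0$ and $F\in\Filt(\mathscr S_0)$. Then $Y$ is Gorenstein projective, say $Y=Z^0(P)$ with $P$ totally acyclic.

By Lemma \ref{lem-test}(1)(a) and the proof of Lemma \ref{lem-tensor}, each member of $\mathscr S_0$ has a syzygy and a cosyzygy that are extensions of two members of $\mathscr S_0$. Induction in both directions gives $\Ext^1_\m(\mathscr S_0,Z^i(P))=0$ for all $i$. By \eqref{eq-tate}, $P$ is orthogonal to $\mathscr S_0$. So $P$ is contractible, and $Y$ is projective.

The horseshoe lemma, applied along the filtration of $F$, gives an exact sequence $0\to F'\to L\to F\to0$ with $L$ projective and $F'\in\Filt(\mathscr S_0)$. Schanuel's lemma gives $X\oplus L\cong F'\oplus Y$. Since $\m\in\mathscr S_0$, we conclude that $X\in\AddFilt(\mathscr S_0)$.
\end{proof}

\begin{thm}\label{thm-big}
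The equality {\rm (F$_\infty$)} holds if and only if both of the following conditions hold.
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm (i)}] $\thick(\bar A\otimes\bar B)=D^b(\m\md)$.
\item[{\rm (ii)}] $\gldim A<\infty$, or $\gldim B<\infty$, or both $\id({}_AA)$ and $\id({}_BB)$ are finite.
\end{itemize}
\end{thm}

\begin{proof}
Applying $\D$, we see that (i) is equivalent to its analogue for right modules. By Lemma \ref{lem-basic}(2) and (3), it is therefore equivalent to the following statement.
\begin{itemize}
\item[(i$'$)] A projective complex $P$ over $\m$ is contractible whenever $(\bar A\otimes\bar B)\otimes_\m P$ is acyclic.
\end{itemize}

{\em Sufficiency.} Let $P$ be totally acyclic and orthogonal to $\mathscr S_0$. By Lemma \ref{lem-crit}(2) and (i$'$), it suffices to show that $(\bar A\otimes\bar B)\otimes_\m P$ is acyclic.

Suppose that $\gldim B<\infty$; the case $\gldim A<\infty$ is symmetric. Since $\nu_B\nu_AP$ is acyclic, so is $\nu_AP$ by Lemma \ref{lem-basic}(4). Thus $P$ is totally acyclic over $A$. For $G\in\mathscr G_A$, the complex $\Hom_A(G,P)\cong\Hom_\m(G\otimes B,P)$ is acyclic. So $P$ is contractible over $A$ by Lemma \ref{lem-test}(1)(b). Then $\bar A\otimes_AP$ is an acyclic projective complex over $B$, hence is contractible over $B$. It remains acyclic after applying $\bar B\otimes_B-$.

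Suppose instead that $\id({}_AA)$ and $\id({}_BB)$ are finite. Let $H\in\mathscr G_B$. By the first isomorphism in \eqref{eq-hom} and Lemma \ref{lem-test}(1)(b), the projective complex $\Hom_B(H,P)$ is contractible over $A$. By the second isomorphism, $\Hom_B(H,\bar A\otimes_AP)$ is acyclic. Applying Lemma \ref{lem-test}(1)(b) to $B$, we find that $\bar A\otimes_AP$ is contractible over $B$. We conclude as before.

\smallskip
{\em Necessity of} (i). Assume (F$_\infty$), and let $P$ be a projective complex with $(\bar A\otimes\bar B)\otimes_\m P$ acyclic. By induction on lengths, $(U\otimes W)\otimes_\m P$ is acyclic for all finitely generated right modules $U$ and $W$. In particular $P$ is totally acyclic.

By Lemma \ref{lem-basic}(2), the complex $\bar A\otimes_AP$ is contractible over $B$. For any $B$-module $H$, it follows from \eqref{eq-hom} that $\bar A\otimes_A\Hom_B(H,P)$ is acyclic. So $\Hom_B(H,P)$ is contractible over $A$. By \eqref{eq-hom} again, $P$ is orthogonal to $\mathscr S$. Lemma \ref{lem-crit}(1) shows that $P$ is contractible, which proves (i$'$).

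\smallskip
{\em Necessity of} (ii). Suppose that (ii) fails. By symmetry we may assume that $\gldim A=\infty$ and $\id({}_BB)=\infty$. By Lemma \ref{lem-basic}(4), there is an acyclic, non-contractible complex $Q$ of projective right $A$-modules. By Lemma \ref{lem-test}(2), there is a non-contractible projective complex $R$ over $B$ such that $\Hom_B(H,R)$ is acyclic for all $H\in B\GP$. Taking $H=B$ shows that $R$ is acyclic. Put
$$I=Q\otimes_A\D A,\qquad P=\Hom_k(I,R).$$
The terms of $I$ are summands of direct sums of copies of $\D A$, and $\Hom_k(\D A,R^j)\cong A\otimes R^j$. Products of projective $\m$-modules are projective. Hence $P$ is a projective complex over $\m$.

Let $U$ and $W$ be finitely generated right modules over $A$ and $B$, respectively. Then
$$(U\otimes W)\otimes_\m P\cong\Hom_k(\Hom_A(U,I),\,W\otimes_BR)\cong\Hom_k(Q\otimes_A\D U,\,W\otimes_BR).$$
The first isomorphism holds because both sides are right exact in $U$ and in $W$, and they agree on free modules of finite rank.

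A Hom complex of complexes of vector spaces is acyclic exactly when one of its two arguments is. The displayed complex is thus acyclic for $(U,W)=(A,B)$, because $R$ is acyclic. It is acyclic for $(U,W)=(\D A,\D B)$, because $Q$ is acyclic. It is not acyclic for $(U,W)=(\bar A,\bar B)$, by Lemma \ref{lem-basic}(2). So $P$ is totally acyclic and not contractible.

Finally, for $G\in A\GP$ and $H\in B\GP$, the complex
$$\Hom_\m(G\otimes H,P)\cong\Hom_k\big(I\otimes_AG,\ \Hom_B(H,R)\big)$$
is acyclic by the choice of $R$. Thus $P$ is orthogonal to $\mathscr S$, and (F$_\infty$) fails by Lemma \ref{lem-crit}(1).
\end{proof}

\begin{rem}
The equality (F) does not imply (F$_\infty$). A complete resolution of $k$ over $C_n$ is an acyclic projective complex over $A_n$, and it is not contractible. By the proof of Lemma \ref{lem-free}, it is not totally acyclic over $A_n$. So $A_n$ has infinite global dimension and infinite left self-injective dimension. By Theorem \ref{thm-big}, (F$_\infty$) fails for every pair $(A_m,A_n\op)$, whereas (F) holds whenever $m\ne n$.
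\end{rem}

\end{document}
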